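\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\dist}{\operatorname{dist}}

\title[Automorphic measures: an elementary proof]{An elementary proof of existence and uniqueness of automorphic measures for multicritical circle maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N.~Goncharuk and M.~Yampolsky \cite{GY} proved that a multicritical circle map without periodic points carries exactly one automorphic measure of each negative exponent. Their argument uses the Douady--Yoccoz theorem, the real a priori bounds and the Koebe distortion principle. We give a short proof which assumes only the classical combinatorics of circle homeomorphisms. Both existence and uniqueness are read off from the orbit of the shortest closest-return arc. The method applies to positive exponents as well.
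\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be an orientation-preserving $C^1$-smooth homeomorphism of the circle $\bbR/\bbZ$ with a lift $F\colon\bbR\to\bbR$, and suppose that the rotation number
$$\alpha=\lim_{n\to\infty}\frac{F^n(x)}{n}$$
is irrational. When $f$ is a $C^2$-diffeomorphism, a theorem of R.~Douady and J.-C.~Yoccoz \cite{DY} provides, for every real $s$, a unique Borel probability measure $\mu$ such that
\begin{equation}
\label{eq-pos}
\int \phi\, d\mu=\int (\phi\circ f)\,(f')^s\,d\mu\qquad\text{for all continuous }\phi.
\end{equation}
It is known as the automorphic measure of exponent $s$, or the $s$-measure. E.~de~Faria, P.~Guarino and B.~Nussenzveig \cite{FGN} extended this theorem, for $s>0$, to multicritical circle maps (see Definition~\ref{def-multi}). For $s<0$ the weight $(f')^s$ is infinite at the critical points, and one moves it to the other side of the equation, as in \cite{GY}:

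\begin{definition}
Let $s<0$. A Borel probability measure $\mu$ on the circle is an \emph{$s$-measure} for $f$ if
\begin{equation}
\label{eq-def}
\int\phi\,d\mu=\int\cL\phi\,d\mu\quad\text{for all continuous }\phi,\qquad\text{where }\ \cL\phi=\big((f')^{-s}\phi\big)\circ f^{-1}.
\end{equation}
\end{definition}

The exponent $s=-1$ governs the tangent spaces to irrational Arnold tongues. N.~Goncharuk and M.~Yampolsky treated it first for maps with one cubic critical point, by renormalization \cite{GY23}. In \cite{GY} they obtained the general statement, of which this paper gives a new proof.

\begin{theorem}
\label{th-main}
Let $f$ be a multicritical circle map whose rotation number is irrational, and let $s<0$. Then $f$ has one and only one $s$-measure.
\end{theorem}

\begin{remark}
Our proof uses only two derivatives, and allows the set of critical points to be empty. In \S~\ref{sec-further} we show that it also yields the absence of atoms, and existence and uniqueness for $s>0$.
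\end{remark}

In \cite{GY}, existence is deduced from \cite{DY} by approximating $f$ with diffeomorphisms. Uniqueness is proved along the lines of \cite{FGN}. The real a priori bounds and the Koebe principle are used to compare the quantities $\mu(I\cap E)|I|^{-s}$, for an invariant set $E$, over the long and the short intervals $I$ of dynamical partitions, with the passages near critical points handled separately. A density point argument then shows that every $s$-measure is ergodic.

We work instead with the \emph{shortest} arc of the form $[z,f^{q}(z))$, where $q$ is a closest return time. Minimality of its length forces $(f^q)'(z)=1$, so the orbit of $z$ is nearly a neutral cycle, and existence follows from a telescoping sum. Minimality also provides room on both sides of the arc. Combined with one calculus inequality, which remains valid across critical points, this bounds the derivatives of iterates from above on the preimages of the arc. These preimages come back to cover the arc itself, so upper bounds alone determine their measures up to a bounded factor, and this gives uniqueness. We never need a two-sided distortion estimate, a comparison of intervals of different levels, or ergodicity.

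Several ingredients are borrowed, although we prove them here. The quantity $\mu(I)|I|^{-s}$, and the idea of carrying an inequality for it around the circle, come from \cite{FGN,GY}. Weighted sums of point masses, in the manner of Patterson and Sullivan, are used for existence in \cite[\S 4]{FGN}; our choice of the base point removes the need to prove that a series diverges. Lemma~\ref{lem-two} concerns the degenerate cross-ratio of Yoccoz \cite{Y}, and is a limiting case of the cross-ratio inequality of \'Swi\k{a}tek \cite{Sw}. Pulling back the shortest arc, as in Lemma~\ref{lem-geom}(a), is the usual first step towards the real bounds of Herman and \'Swi\k{a}tek; see \cite[\S 3]{dFdM}.

\section{Multicritical circle maps}
\label{sec-maps}

We use the same class of maps as \cite{FGN,GY}.

\begin{definition}
\label{def-multi}
A \emph{multicritical circle map} is an orientation-preserving $C^3$-smooth circle homeomorphism $f$ with finitely many critical points, such that near each critical point $c$
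$$f=f(c)+P_d\circ\psi,\qquad P_d(x)=x|x|^{d-1},$$
for some $d=d(c)>1$ and some local $C^3$-diffeomorphism $\psi$ with $\psi(c)=0$.
\end{definition}

From now on, $f$ is such a map, with irrational rotation number $\alpha$. Let $p_n/q_n$ be the continued fraction convergents of $\alpha$. We suppress the index $n$ and write
$$p=p_n,\qquad q=q_n,\qquad Q=q_{n+1},\qquad \delta=|q\alpha-p|.$$
We always take $n$ so large that $q<Q$ and $\delta<1/6$. \emph{No constant below depends on $n$.}

Let $I(x)$ be the half-open arc obtained by projecting to the circle the interval between $x$ (included) and $F^q(x)-p$ (excluded). Thus $f(I(x))=I(f(x))$. We take for granted two classical facts, valid for every circle homeomorphism with irrational rotation number (see \cite[Chapter~I, \S 1]{dMvS}).
\begin{itemize}
\item There is a continuous monotone circle map $h$ of degree one with $h\circ f=h+\alpha$. In particular, $h$ takes every $I(x)$ to an arc of length $\delta$.
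\item The arcs $f^j(I(x))$ with $0\le j<Q$ are pairwise disjoint, and those with $0\le j<2Q$ cover the circle.
\end{itemize}

Choose a point $z$ at which $|I(x)|=|F^q(x)-x-p|$ attains its minimum, and set
$$J_k=f^{-k}(I(z)),\qquad k\in\bbZ.$$
These arcs have the following properties:
\begin{itemize}
\item[(J1)] the arcs $J_{k+q}$ and $J_{k-q}$ are adjacent to $J_k$, one on each side;
\item[(J2)] any $Q$ arcs with consecutive indices are disjoint, and any $2Q$ arcs with consecutive indices cover the circle;
\item[(J3)] $|J_0|\le |J_k|$ for all $k$.
\end{itemize}

Smoothness and non-flatness enter through a single inequality. For an increasing $C^1$ map $g$ and an open arc $T=(x,y)$, put
$$D(g,T)=g'(x)\,g'(y)\,\frac{|T|^2}{|g(T)|^2}.$$
This quantity is multiplicative: $D(g_2\circ g_1,T)=D(g_2,g_1(T))\,D(g_1,T)$. Let $\sigma$ be the sum of the Lebesgue measure on the circle and the unit masses at the critical points of $f$.

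\begin{lemma}
\label{lem-two}
There exists $A=A(f)>0$ such that $D(f,T)\le e^{A\sigma(T)}$ for every open arc $T$.
\end{lemma}

\begin{proof}
If $\log g'$ is $\lambda$-Lipschitz on $\overline T$, then $D(g,T)\le e^{\lambda|T|}$ by the mean value theorem.

Next consider $P_d$. If $T=(re^{-u},re^{u})$ with $r,u>0$, then by convexity of $\sinh$ on $[0,\infty)$,
$$D(P_d,T)=\left(\frac{d\sinh u}{\sinh (du)}\right)^2\le 1.$$
By symmetry and continuity, $D(P_d,T)\le1$ whenever $0\notin T$. If $0\in T=(x,y)$, let $m=\max(|x|,|y|)$. Then $P_d'\le dm^{d-1}$ on $\overline T$, $|T|\le 2m$ and $|P_d(T)|\ge m^d$, so $D(P_d,T)\le 4d^2$.

Near every point, $f$ is either a $C^2$-diffeomorphism, or a $C^2$-diffeomorphism followed by $P_d$ and a translation. By compactness and multiplicativity, the lemma holds for all arcs shorter than some $\eps>0$. On the remaining arcs $D(f,T)$ is bounded and $\sigma(T)\ge\eps$, so it suffices to increase $A$.
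\end{proof}

Iterating and integrating this inequality, we get an upper bound for derivatives.

\begin{lemma}
\label{lem-deriv}
There exists $K=K(f)\ge 1$ with the following property. Let an arc $T$ be divided into three arcs $L,M,R$, with $M$ in the middle and $L$ on either side. If $T\subset J_{i-q}\cup J_i\cup J_{i+q}$ for some $i$, then
$$(f^k)'(x)\le K\,\frac{|f^k(T)|^2}{|M|\,|f^k(R)|}\qquad\text{for all }x\in L,\ \ 0\le k\le 7Q.$$
\end{lemma}

\begin{proof}
By (J2), the arcs $f^j(T)$, $0\le j<7Q$, cover each point at most $21$ times. Set $K=e^{21A\sigma(\bbR/\bbZ)}$. For $y\in R$, apply Lemma~\ref{lem-two} along the orbit of the subarc of $T$ between $x$ and $y$. Multiplicativity gives
$$(f^k)'(x)\,(f^k)'(y)\le K\,\frac{|f^k(T)|^2}{|y-x|^2},$$
where the distance $|y-x|$ is measured along $T$. Now integrate over $y\in R$, and note that $\int_R|y-x|^{-2}dy\le\int_{|M|}^\infty t^{-2}dt=1/|M|$.
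\end{proof}

\begin{lemma}
\label{lem-geom}
There exists $C=C(f)>1$ such that:
\begin{itemize}
\item[(a)] $C^{-1}\le |J_{k+q}|/|J_k|\le C$ for $0\le k\le 6Q$;
\item[(b)] $(f^{i-j})'\le C\,|J_j|/|J_i|$ on $J_i$, for $0\le j\le i\le 5Q$.
\end{itemize}
\end{lemma}

\begin{proof}
By (J1) and (J3), each of the arcs $J_{\pm q}$ contains an arc $N_\pm$ of length $|J_0|$ adjacent to $J_0$. Let $0\le k\le 7Q$. Lemma~\ref{lem-deriv} with $L=f^{-k}(N_\pm)$, $M=J_k$, $R=f^{-k}(N_\mp)$ gives $(f^k)'\le 9K|J_0|/|J_k|$ on $L$. Since $L\subset J_{k\pm q}$,
$$|J_0|=|f^k(L)|\le 9K\,\frac{|J_0|}{|J_k|}\,|J_{k\pm q}|.$$
Hence $|J_k|\le 9K|J_{k\pm q}|$ for both signs, which proves (a) with the constant $9K$.

For (b), take $L=J_i$, $M=J_{i+q}$, $R=J_{i+2q}$ in Lemma~\ref{lem-deriv} and use (a). On $J_i$ we obtain
\[
(f^{i-j})'\le K\,\frac{\big(|J_j|+|J_{j+q}|+|J_{j+2q}|\big)^2}{|J_{i+q}|\,|J_{j+2q}|}\le (9K)^8\,\frac{|J_j|}{|J_i|}.\qedhere
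\]
\end{proof}

We will also need the arcs $J_k$ to be short. This is Yoccoz's theorem \cite{Y}, which at this point takes only a few lines to prove.

\begin{lemma}[J.-C.~Yoccoz]
\label{lem-mesh}
The map $h$ is a homeomorphism. Consequently, $\sup_k|J_k|\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Consider a fiber $W=h^{-1}(\theta)$, which is a point or an arc. By (J2), it meets some $J_k$ with $Q\le k<3Q$. Every $h(J_i)$ has length $\delta$, so
$$W\subset J_{k-q}\cup J_k\cup J_{k+q}\qquad\text{and}\qquad J_{k+2q}\subset E_n=\{x\mid 0<\dist(h(x),\theta)\le3\delta\}.$$
Lemma~\ref{lem-geom}(a) gives $|W|\le 3C^3|J_{k+2q}|\le 3C^3|E_n|$. As $n\to\infty$, the sets $E_n$ decrease to the empty set, so $W$ is a point. The second claim follows from the uniform continuity of $h^{-1}$.
\end{proof}

\section{Existence of automorphic measures}

This section uses none of the preceding lemmas, and needs only that $f$ is $C^1$-smooth.

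\begin{theorem}
\label{th-exist}
For every $s<0$, the map $f$ has an $s$-measure.
\end{theorem}

\begin{proof}
The function $F^q(x)-x-p$ has no zeros, so it has an extremum at $z$. Therefore $(f^q)'(z)=1$. In particular, the weights $w_k=((f^k)'(z))^s$, $0\le k\le q$, are finite and positive, and $w_0=w_q=1$. Put $z_k=f^k(z)$, and let $\mu_n$ be the probability measure given by
$$\int\phi\,d\mu_n=\frac1S\sum_{k=1}^{q}w_k\,\phi(z_k),\qquad S=\sum_{k=1}^qw_k\ge1.$$
The chain rule gives $w_k\,\cL\phi(z_k)=w_{k-1}\,\phi(z_{k-1})$, and thus
$$\int(\phi-\cL\phi)\,d\mu_n=\frac{\phi(z_q)-\phi(z_0)}{S}.$$
The points $z_0,z_q$ are the endpoints of $J_0$, and $|J_0|\le 1/Q$ by (J2) and (J3). So for continuous $\phi$ the right-hand side tends to zero as $n\to\infty$. Since $s<0$, the function $\cL\phi$ is continuous too. Hence any weak limit point of the sequence $\mu_n$ satisfies \eqref{eq-def}.
\end{proof}

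\section{Uniqueness of automorphic measures}
\label{sec-unique}

Let $s<0$, and let $\mu$ be an $s$-measure. Each side of \eqref{eq-def} is the integral of $\phi$ with respect to a finite Borel measure. These two measures agree on continuous functions, so they coincide, and \eqref{eq-def} holds for all bounded Borel $\phi$. Iterating it $k$ times, starting with the indicator function of an arc $J$, we get
\begin{equation}
\label{eq-push}
\mu(J)=\int_{f^k(J)}\big((f^k)'\circ f^{-k}\big)^{-s}d\mu\le\Big(\sup_J\,(f^k)'\Big)^{-s}\mu(f^k(J)).
\end{equation}
It turns out that this inequality determines the measures of the arcs $J_j$ up to a bounded factor.

\begin{theorem}
\label{th-gibbs}
Let $s<0$, $B=2C^{-2s}$ and $Z=\sum_{i=0}^{2Q-1}|J_i|^s$. Every $s$-measure $\mu$ satisfies
$$\frac1B\,\frac{|J_j|^s}{Z}\le\mu(J_j)\le 2B\,\frac{|J_j|^s}{Z}\qquad\text{for }0\le j<2Q.$$
\end{theorem}

\begin{proof}
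Set $\omega_k=\mu(J_k)|J_k|^{-s}$. By \eqref{eq-push} and Lemma~\ref{lem-geom}(b),
\begin{equation}
\label{eq-mono}
\omega_i\le C^{-s}\omega_j\qquad\text{for }0\le j\le i\le5Q.
\end{equation}
By (J2), there exists $k$ with $2Q\le k<4Q$ and $f^q(z)\in J_k$. Then $z\in J_{k+q}$, and $J_0\subset J_{k+q}\cup J_k$. Since $-s>0$, property (J3) implies
$$\omega_0\le\omega_k+\omega_{k+q}.$$
Together with \eqref{eq-mono}, this shows that for \emph{all} $0\le i,j<2Q$,
$$\omega_i\le C^{-s}\omega_0\le C^{-s}(\omega_k+\omega_{k+q})\le B\,\omega_j,\qquad\text{that is,}\qquad \mu(J_i)\,|J_j|^s\le B\,\mu(J_j)\,|J_i|^s.$$
By (J2), we have $1\le\sum_{i=0}^{2Q-1}\mu(J_i)\le2$. So summation over $i$ gives the lower bound, and summation over $j$ gives the upper bound.
\end{proof}

The rest is the standard argument for uniqueness of Gibbs measures.

\begin{proof}[Proof of Theorem~\ref{th-main}]
Existence is Theorem~\ref{th-exist}. Let $\mu$ and $\nu$ be $s$-measures. By Theorem~\ref{th-gibbs}, $\nu(J_j)\le2B^2\mu(J_j)$ for $0\le j<2Q$. Given a closed set $E$, let $U_n$ be the union of those of these arcs that meet $E$. They cover $E$, and no point lies in more than two of them, so
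$$\nu(E)\le4B^2\mu(U_n).$$
By Lemma~\ref{lem-mesh}, $\mu(U_n)\to\mu(E)$ as $n\to\infty$. By regularity of Borel measures, we conclude that
\begin{equation}
\label{eq-comp}
\mu\ge\kappa\nu\quad\text{for any two $s$-measures $\mu,\nu$},\qquad\text{where }\kappa=1/(4B^2).
\end{equation}
Let $t\le1$ be the largest number such that $\mu\ge t\nu$. If $t<1$, then $(\mu-t\nu)/(1-t)$ is again an $s$-measure. Applying \eqref{eq-comp} to it, we get $\mu\ge(t+\kappa(1-t))\nu$, contrary to the choice of $t$. Hence $\mu\ge\nu$, and since both are probability measures, $\mu=\nu$.
\end{proof}

\section{Absence of atoms and positive exponents}
\label{sec-further}

We close by recovering two more known results from the same estimates. In \cite{GY}, the first of them precedes the proof of uniqueness.

\begin{corollary}
For $s<0$, the $s$-measure $\mu$ of $f$ has no atoms.
\end{corollary}

\begin{proof}
Any point $x$ lies in some $J_k$ with $0\le k<2Q$, and one of the indices $l=k\pm q$ belongs to the same range. Theorem~\ref{th-gibbs} and Lemma~\ref{lem-geom}(a) give $\mu(\{x\})\le\mu(J_k)\le 2B^2C^{-s}\mu(J_l)$. By Lemma~\ref{lem-mesh}, the arc $J_l$ lies in a punctured neighborhood of $x$ whose size tends to zero as $n\to\infty$. Thus $\mu(J_l)\to0$.
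\end{proof}

\begin{theorem}[E.~de~Faria, P.~Guarino, B.~Nussenzveig]
For every $s>0$, exactly one Borel probability measure satisfies \eqref{eq-pos}.
\end{theorem}

\begin{proof}
For existence, define $\mu_n$ and $S$ as in Theorem~\ref{th-exist}, but with sums over $0\le k<q$. The difference of the two sides of \eqref{eq-pos} is again $(\phi(z_0)-\phi(z_q))/S$, which tends to zero.

For uniqueness, note that \eqref{eq-pos} gives $\mu(f^k(J))=\int_J((f^k)')^s\,d\mu$. By Lemma~\ref{lem-geom}(b), inequality \eqref{eq-mono} is now reversed: $\omega_j\le C^s\omega_i$ for $0\le j\le i\le5Q$. Choose $k$ with $3Q\le k<5Q$ and $z\in J_k$. Then $J_k\subset J_q\cup J_0$ and $|J_k|\ge|J_0|\ge|J_q|/C$, so $\omega_k\le\omega_0+C^s\omega_q\le2C^s\omega_q$. Therefore
$$\omega_i\le C^s\omega_k\le2C^{2s}\omega_q\le2C^{3s}\omega_j\qquad\text{for all }Q\le i,j<3Q.$$
The remainder of \S~\ref{sec-unique} applies without change, with this range of indices and $B=2C^{3s}$.
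\end{proof}

\end{document}
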